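\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Erd\H{o}s-Ko-Rado for Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of perfect matchings of $K_{2n}$ is \emph{intersecting} if every two of its members have a common edge. Meagher and Moura showed that such a family has at most $(2n-3)!!$ members, and that it has this many only when it consists of all the perfect matchings through one edge. We prove both assertions, for every $n$, with one extremal choice and a union bound. The choice is a partial matching that maximizes the density of the family among its completions, divided by its number of edges. The same argument applies to matchings of any size in complete uniform hypergraphs.
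\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal{M}_{2n}$ for the set of perfect matchings of the complete graph $K_{2n}$, each regarded as a set of $n$ edges. A family $\mathcal{F} \subseteq \mathcal{M}_{2n}$ is \emph{intersecting} if $m \cap m' \neq \emptyset$ for all $m,m' \in \mathcal{F}$. Every edge $ij$ gives a \emph{trivially intersecting} family
\[ \mathcal{F}_{ij} := \{ m \in \mathcal{M}_{2n} : ij \in m \} \]
of size $(2n-3)!!$, where $(-1)!! = 1$. The purpose of this note is to prove the following theorem in half a page, from first principles.

\begin{thm}\label{thm:ekr}
Let $n \geq 1$. Every intersecting family $\mathcal{F} \subseteq \mathcal{M}_{2n}$ satisfies $|\mathcal{F}| \leq (2n-3)!!$, with equality if and only if $\mathcal{F} = \mathcal{F}_{ij}$ for some edge $ij$.
\end{thm}

The bound alone follows by averaging over 1-factorizations of $K_{2n}$, so the difficulty lies in the case of equality. Lindzey~\cite{Lindzey} and Godsil and Meagher~\cite{GM17} gave algebraic proofs, which combine the representation theory of $S_{2n}$ with the description of the facets of the perfect matching polytope. Filmus and Lindzey~\cite{FL} later replaced the polytope by a local argument, but their proof still needs the eigenvalues and eigenspaces of the matching association scheme.

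The closest proof to ours is the original one, by Meagher and Moura~\cite{MM} (see also~\cite[Section 7.2]{Meagher}). They let $\ell$ be the least size of a \emph{blocking set}, that is, a set of edges meeting every member of $\mathcal{F}$. For each $i < \ell$ they bound, by induction, the number of members through $i$ given edges. This yields a product depending on $\ell$ and $n$, which must then be compared with $(2n-3)!!$. We borrow two observations from them. The first is a branching step of the kind used by Erd\H{o}s and Lov\'asz~\cite{EL}: if a member $m$ misses a partial matching $S$, then every member containing $S$ contains a further edge of $m$. The second is that this step leaves only one possibility when $S$ has $n-2$ edges.

Our contribution is the choice of $S$. We maximize $p(S)/|S|$, where $p(S)$ is the proportion of the completions of $S$ that lie in $\mathcal{F}$. A single branching step shows that $S$ is a blocking set. Comparing $S$ with its own edges then gives the bound and the case of equality in one line. The parameter $\ell$, the induction and the product estimates all disappear. Passing to a set on which a family is densest is an idea from the theory of spread families~\cite{ALWZ,KZ}, applied to partitions in~\cite{Kupavskii}. There the density is weighted exponentially in $|S|$, whereas the weight $1/|S|$ is what makes our count exact for every $n$.

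Sections~\ref{sec:prelim} and~\ref{sec:proof} contain the whole proof and quote no other result. The two sections after them give an extension and a consequence, neither of which is needed for Theorem~\ref{thm:ekr}.

\section{Preliminaries}\label{sec:prelim}

For $n \leq 2$, distinct perfect matchings share no edge and each $\mathcal{F}_{ij}$ has one member, so Theorem~\ref{thm:ekr} is immediate. Fix $n \geq 3$ and a nonempty intersecting family $\mathcal{F} \subseteq \mathcal{M}_{2n}$.

A \emph{partial matching} is a set $S$ of pairwise disjoint edges, possibly a perfect matching. Its \emph{completions} are the perfect matchings that contain it. If $S$ has $n-r$ edges, then it has $(2r-1)!!$ completions, and we define its \emph{density} to be
\[ p(S) := \frac{|\{ m \in \mathcal{F} : S \subseteq m \}|}{(2r-1)!!} \leq 1. \]
We abbreviate $p(\{e\})$ to $p(e)$ and $S \cup \{e\}$ to $S+e$.

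\begin{definition}
A partial matching $S$ is \emph{admissible} if $|S| \notin \{0,n-1\}$. Among the admissible partial matchings that maximize $p(S)/|S|$, those with the most edges are called \emph{heaviest}.
\end{definition}

\noindent Single edges and perfect matchings are admissible. Since each $m \in \mathcal{F}$ has $p(m) = 1$, a heaviest $S$ has $p(S) > 0$, and so it lies in some member of $\mathcal{F}$.

\section{The Heaviest Partial Matching}\label{sec:proof}

\begin{lem}\label{lem:block}
A heaviest partial matching $S$ meets every member of $\mathcal{F}$.
\end{lem}
\begin{proof}
Suppose that $m \in \mathcal{F}$ shares no edge with $S$, and put $s = |S|$ and $r = n-s$. Then $S \notin \mathcal{F}$, so $r \neq 0$, and $r \neq 1$ by admissibility. Let $K$ be the set of edges of $m$ that lie within the $2r$ vertices not covered by $S$. A member of $\mathcal{F}$ containing $S$ must meet $m$, and it can do so only in $K$.

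If $r = 2$, then at most one of the three completions of $S$ meets $K$. Hence
\[ \frac{p(S)}{s} \leq \frac{1}{3(n-2)} \leq \frac{1}{n} = \frac{p(m)}{|m|}, \]
contrary to the choice of $S$, as $|m| > s$.

If $r \geq 3$, then $S+e$ is admissible for each $e \in K$, so $p(S+e) \leq \frac{s+1}{s}\,p(S)$. Counting the members of $\mathcal{F}$ that contain $S$ and dividing by $(2r-3)!!$ gives
\[ (2r-1)\,p(S) \leq \sum_{e \in K} p(S+e) \leq |K|\,\frac{s+1}{s}\,p(S). \]
If $s \geq 2$, then $|K| \leq r$, so $|K|\frac{s+1}{s} \leq \frac{3r}{2}$. If $s = 1$, then two edges of $m$ touch the edge of $S$, so $|K| = r-1$ and $|K|\frac{s+1}{s} = 2r-2$. Both values are less than $2r-1$, which contradicts $p(S) > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ekr}]
Let $S$ be heaviest. Then $p(e) \leq p(S)/|S|$ for every edge $e$, so Lemma~\ref{lem:block} gives
\begin{equation}\label{eq:count}
|\mathcal{F}| \leq \sum_{m \in \mathcal{F}} |m \cap S| = (2n-3)!! \sum_{e \in S} p(e) \leq (2n-3)!!\,p(S) \leq (2n-3)!!.
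\end{equation}
If equality holds, then every member of $\mathcal{F}$ has exactly one edge in $S$. Some member contains all of $S$, so $S$ is a single edge $ij$. Thus $\mathcal{F} \subseteq \mathcal{F}_{ij}$, and the two families have the same size.
\end{proof}

\section{Hypergraph Matchings}

Let $c \geq 2$, $n \geq 1$ and $v \geq cn$. Call the $c$-subsets of a $v$-set \emph{edges}, and let $\mathcal{X}$ be the collection of all sets of $n$ pairwise disjoint edges. The next theorem is due to Meagher and Moura~\cite{MM} for $v = cn$, to Kamat and Misra~\cite{KM} for $c = 2$ and even $v > 2n$, and to Dyck and Meagher~\cite{DM} for $c \geq 3$. Our argument treats these cases together.

\begin{thm}
The largest intersecting subfamilies of $\mathcal{X}$ are exactly those that consist of all members of $\mathcal{X}$ through one edge.
\end{thm}
\begin{proof}
For a partial matching $S$ with at most $n$ edges, let $p(S)$ be the proportion of its completions in $\mathcal{X}$ that lie in the given nonempty intersecting family. The count~\eqref{eq:count} carries over with $(2n-3)!!$ replaced by the number of members of $\mathcal{X}$ through an edge, so we need only prove Lemma~\ref{lem:block} again. Keep the notation of its proof. The set $S$ leaves $w = v-cs$ vertices uncovered, and a given edge on these vertices lies in a proportion $q = r/\binom{w}{c}$ of the completions of $S$. Therefore
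\[ p(S) \leq q \sum_{e \in K} p(S+e). \]

Suppose first that $v = cn$. As before, we may take $n \geq 3$, and then $r \geq 2$. We have $q = 1/\binom{cr-1}{c-1} \leq 1/(2r-1)$ and $|K| \leq r$, with $|K| \leq r-1$ if $s = 1$. If $r = 2$, then $S$ has at least three completions and at most one of them meets $K$. The proof of Lemma~\ref{lem:block} now applies as written.

If $v > cn$, we declare every nonempty partial matching with at most $n$ edges admissible. Here $r \geq 1$, $w \geq cr+1$ and $|K| \leq w/c$, so
\[ q\,|K| \leq \frac{r}{\binom{w-1}{c-1}} \leq \frac{r}{w-1} \leq \frac{1}{2}. \]
Since $S$ is heaviest, $p(S+e) < \frac{s+1}{s}\,p(S) \leq 2p(S)$ for every $e \in K$. Hence $p(S) < p(S)$, a contradiction.
\end{proof}

\section{Non-Hamiltonian Families}

A family of perfect matchings is \emph{non-Hamiltonian} if no two of its members form a Hamilton cycle. For completeness, we deduce from Theorem~\ref{thm:ekr} its known extension to these families~\cite{Lindzey,FL}. This section, unlike the others, relies on algebraic results. The bound is obtained as in~\cite{Lindzey}, and Theorem~\ref{thm:ekr} takes the place of the polytope.

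\begin{thm}\label{thm:ham}
Let $n \geq 2$. Every non-Hamiltonian family $\mathcal{F} \subseteq \mathcal{M}_{2n}$ satisfies $|\mathcal{F}| \leq (2n-3)!!$, with equality if and only if $\mathcal{F} = \mathcal{F}_{ij}$ for some edge $ij$.
\end{thm}

Let $A$ and $D$ be the $0/1$ matrices, indexed by $\mathcal{M}_{2n}$, that record respectively whether two perfect matchings form a Hamilton cycle and whether they share no edge. We quote two facts.
\begin{enumerate}
\item \cite[Chapter VII, \S2]{Macdonald} The space $\mathbb{R}^{\mathcal{M}_{2n}}$ is an orthogonal direct sum of nonzero subspaces $V_\lambda$, $\lambda \vdash n$, on each of which $A$ and $D$ act as scalars. The subspace $V_{(n)}$ consists of the constant vectors. By a formula of Diaconis and Lander, $A$ acts on $V_\lambda$ as $\theta_\lambda = \prod (2j-i-1)$, where the product is over the cells $(i,j) \neq (1,1)$ of $\lambda$, with $i$ the row and $j$ the column.
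\item \cite[Section 2.4]{GMbook} In a $d$-regular graph on $N$ vertices with least eigenvalue $\eta < 0$, an independent set has size at most $-N\eta/(d-\eta)$. If equality holds, then its characteristic vector is the sum of a constant vector and an $\eta$-eigenvector.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
We have $\theta_{(n)} = (2n-2)!!$ and $\theta_{(n-1,1)} = -(2n-4)!!$. For $\lambda \neq (n)$, order the cells, starting with $(1,1)$ and $(2,1)$, so that every initial segment is a Young diagram. For $k \geq 3$, the $k$th cell has $i \leq k$ and $j \leq k-1$, so its factor lies between $1-k$ and $2k-4$. As $k-1 \leq 2k-4$, we get $|\theta_\lambda| \leq (2n-4)!!$. For $n \geq 4$, equality forces the last cell to be $(1,n-1)$, and so $\lambda = (n-1,1)$. For $n \leq 3$, the only other shape is $(1,1,1)$, whose eigenvalue is $2$. Thus the least eigenvalue of $A$ is $-(2n-4)!!$, with eigenspace $V_{(n-1,1)}$, and (2) gives $|\mathcal{F}| \leq (2n-3)!!$. Each $\mathcal{F}_{ij}$ attains this bound.

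Suppose that $\mathcal{F}$ attains it too, and let $x$ and $y$ be the characteristic vectors of $\mathcal{F}$ and $\mathcal{F}_{12}$. By (2), both lie in $V_{(n)} \oplus V_{(n-1,1)}$. They have the same sum of entries and the same norm, so $x^TDx = y^TDy = 0$ by (1). Hence $\mathcal{F}$ is intersecting, and Theorem~\ref{thm:ekr} applies.
\end{proof}

\section{Open Questions}

Lemma~\ref{lem:block} works because a uniformly random completion of $S$ is expected to contain at most $r/(2r-1)$ edges of a perfect matching that misses $S$, and this is close to one half. In $K_{n,n}$ the corresponding expectation can be $1$, so the union bound gains nothing. Is there an extremal choice that gives an equally short proof of the Erd\H{o}s-Ko-Rado theorem for permutations?

The proof of Theorem~\ref{thm:ham} given above needs the spectrum of $A$. It would be interesting to have a counting proof of that theorem as well.

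\end{document}
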